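\documentclass[12pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\U}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Prime factors from quasi-regular cocycles]{A short proof of primeness for group factors with quasi-regular cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of DeBonis, de Santiago and Khan that a full group factor $L(G)$ is prime when $G$ has an unbounded cocycle into $\ell^2(G/H)$, with $H$ weakly malnormal and $L(H)$ weakly bicentralized. The proof is a single spectral gap estimate, supported by an elementary argument with Fourier coefficients. We check the hypotheses directly for the Higman-Thompson groups $T_d$ and $V_d$. We also write down an explicit stable action for the Thompson-like groups that the same authors showed to be McDuff.
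\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A II$_1$ factor is \emph{prime} if it is not a tensor product of two II$_1$ factors, and \emph{McDuff} if it absorbs the hyperfinite II$_1$ factor tensorially. For the von Neumann algebra $L(G)$ of a countable group, one would like to read these properties off the group. Cohomology is one way to do so. Peterson \cite{Pe09} derived primeness from unbounded cocycles into multiples of the regular representation, and there is now a large theory for mixing representations weakly contained in the regular one; see \cite{Ch26,KW26} for recent results. The natural cocycles of Thompson's groups fall outside this theory, since they take values in quasi-regular representations with large stabilizers.

\subsection{Statement of the results}

A subgroup $H\le G$ is \emph{weakly malnormal} if some intersection of finitely many conjugates of $H$ is finite. A subalgebra $N\subset M$ is \emph{weakly bicentralized} if the $M$-bimodule $L^2\langle M,e_N\rangle$ is weakly contained in $L^2(M)$. Our purpose is to give a simple proof of the main theorem of DeBonis, de Santiago and Khan \cite[Theorem 4.10]{DSK23}.

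\begin{introthm}[Theorem \ref{thm:prime}]\label{A}
Let $G$ be a countable ICC group such that $L(G)$ does not have property Gamma. Let $H\le G$ be weakly malnormal, with $L(H)$ weakly bicentralized in $L(G)$. If there is an unbounded $1$-cocycle $c:G\to\ell^2(G/H)$, then $L(G)$ is prime.
\end{introthm}

The criterion was designed for the following application, which Bashwinger and DeBonis later extended to a larger class of groups \cite{BD25}.

\begin{introthm}[Corollary \ref{cor:thompson}]\label{B}
For every $d\ge2$, the factors $L(T_d)$ and $L(V_d)$ are prime.
\end{introthm}

The McDuff theorem of the same paper \cite[Theorem 3.4]{DSK23} is independent of these two. We include a direct proof of it as well.

\begin{introthm}[Theorem \ref{thm:stable}]\label{C}
Let $\Gamma=\mathscr T_d(G_*)$ come from a fully compatible, slightly pure and uniform $d$-ary cloning system of countable groups. Then $\Gamma$ has a free ergodic p.m.p.\ action with stable orbit equivalence relation. In particular, the crossed product is a McDuff factor.
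\end{introthm}

We do not revisit the results of \cite{DSK23} on proper proximality and on generalized Bernoulli crossed products.

\subsection{Comments on the Proofs}

Suppose that $L(G)=P\bar\otimes Q$. The proof of Theorem \ref{A} in \cite{DSK23} has two cases, according to whether or not a tensor factor is amenable relative to $L(H)$. One case uses the Gaussian deformation, a criterion for relative amenability, relative mixing and transversality. The other uses results on full factors from \cite{BMO20,IM22} and an adaptation of the intertwining theorem \cite[Theorem 6.16]{PV08}.

We keep the Gaussian deformation and need no case distinction. Connes' spectral gap for $P$ is an inequality between matrix coefficients, so weak containment carries it directly to the Gaussian bimodule. That bimodule has no $P$-central vectors. Hence the deformation nearly keeps the unitaries of $Q$ inside $L(G)$, and likewise those of $P$. Averaging the Jones projection then bounds the cocycle. Relative amenability, mixing, transversality and the intertwining theorem are not used. Apart from standard constructions, the inputs are Connes' inequality and B.~H.~Neumann's covering lemma.

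The scheme is Popa's spectral gap principle \cite{Po08}, and the averaging goes back to Christensen \cite{Chr79}. Lemma \ref{lem:gap} is a quantitative form of the idea behind \cite[Proposition 3.2]{BMO20} and \cite[Lemma 5.2]{IM22}. The absence of central vectors is Proposition \ref{prop:central}, whose closest predecessor is due to Houdayer, Popa and Vaes \cite[Propositions 6 and 8]{HPV13}. The projections $z_L$ in its proof are a Fourier version of theirs. They show that the projection of an edge group of an amalgam or an HNN extension is central. Our Step 3 obtains this for a weakly malnormal subgroup of any ICC group, a statement we have not found in the literature. In particular, we never need $L(H)$ to be a factor, which is assumed in \cite[Lemmas 4.8 and 4.9]{DSK23} although not in the theorem itself.

For Theorem \ref{B} we use the same subgroup as \cite{DSK23} and the same cocycle, which is due to Farley \cite{Fa03} for $d=2$; see also \cite{Hu09}. Non-inner amenability of $T_d$ and $V_d$ was proved in \cite{HO17,BZ22}. We recover it from the cocycle by a concrete form of the argument of \cite[Proposition 2.1]{OP10}, a route pointed out in \cite{DSK23}. Theorem \ref{C} is deduced in \cite{DSK23} from a general theorem of Tucker-Drob \cite[Theorem 18]{TD20}. We take from his proof the idea of a Bernoulli shift over conjugacy classes, and replace the general machinery by one explicit action.

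\section{Preliminaries}

\subsection{Group von Neumann algebras and bimodules}

Let $M=L(G)$, with trace $\tau$, canonical unitaries $u_g$, unitary group $\U(M)$ and unit ball $(M)_1$. We regard $M$ as a subspace of $L^2(M)=\ell^2(G)$, so that $x(g)=\tau(xu_g^*)$. For $K\le G$, the Jones projection $e_K$ onto $\ell^2(K)$ is multiplication by the indicator function of $K$. Put $\cH_K=L^2(\langle M,e_K\rangle,\Tr)$. The operators $u_ge_Ku_h$ span a dense subspace of $\cH_K$. For $T\in\langle M,e_K\rangle$ and $x\in M$ we have $\|Tx\|_2^2=\Tr(Txe_Kx^*T^*)$, and therefore
\begin{equation}\label{eq:HS}
\|Tx\|_2\le\|T\|_{2,\Tr}\,\|x\|.
\end{equation}

A unitary representation $\pi$ of $G$ on $\mathcal V$ gives an $M$-bimodule $\mathcal V\otimes\ell^2(G)$, with $u_g(v\otimes\delta_k)u_h=\pi(g)v\otimes\delta_{gkh}$. This construction sends $\ell^2(G/K)$ to $\cH_K$, and tensor products to Connes tensor products.

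A bimodule $\cK$ is \emph{weakly contained} in $\cK'$, written $\cK\prec\cK'$, if every coefficient $(x,y)\mapsto\langle x\xi y,\xi\rangle$ of $\cK$ is a pointwise limit of finite sums of coefficients of $\cK'$. It suffices to check this for a cyclic vector $\xi$. The property $\cK\prec L^2(M)$ passes to subbimodules, to direct sums and to Connes tensor products \cite[Lemma 1.7]{AD95}.

\subsection{Three standard facts}

\begin{enumerate}[(F1)]
\item \emph{Averaging.} If a group acts unitarily on a Hilbert space and moves $\xi$ by at most $\varepsilon$, then there is an invariant vector within $\varepsilon$ of $\xi$. It is the element of least norm in the closed convex hull of the orbit.

\item \emph{Connes' inequality} \cite[Theorem 2.1]{Co76}. If $P$ is a separable II$_1$ factor without property Gamma, there are $a_1,\dots,a_k\in\U(P)$ and $C>0$ such that $\|\xi-\langle\xi,1\rangle1\|_2^2\le C\sum_i\|[a_i,\xi]\|_2^2$ for all $\xi\in L^2(P)$.

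\item \emph{Neumann's lemma.} If a group acts on a countable set with all orbits infinite, it contains a sequence $(g_n)$ such that $g_ny\to\infty$ for every point $y$. Here $\to\infty$ means leaving every finite set. Indeed, a group is not a finite union of cosets of subgroups of infinite index \cite{Ne54}, so any finite set can be moved off any other.
\end{enumerate}

\subsection{The Gaussian deformation}\label{sec:gauss}

Let $c:G\to\ell^2_{\mathbb R}(G/H)$ be a cocycle. We recall the construction of \cite{Si11,PS12}. Give $Y=\mathbb R^{G/H}$ the product of standard Gaussian measures. For $\xi\in\ell^2_{\mathbb R}(G/H)$ put $\omega(\xi)(y)=\exp(i\sum_j\xi_jy_j)$, a unitary with integral $\exp(-\|\xi\|^2/2)$. The formula
\[
\alpha_t(fu_g)=f\,\omega(tc(g))\,u_g\qquad(f\in L^\infty(Y),\ g\in G)
\]
defines trace-preserving automorphisms of $\tilde M=L^\infty(Y)\rtimes G$, and $\|\alpha_t(x)-x\|_2\to0$ as $t\to0$ for every $x$. Moreover,
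\begin{equation}\label{eq:gauss}
\|E_M(\alpha_t(u_g))\|_2^2=\exp(-t^2\|c(g)\|^2).
\end{equation}
The representation $L^2(Y)\ominus\mathbb C$ is the sum of the symmetric tensor powers of $\ell^2(G/H)$, so it embeds in $\bigoplus_{n\ge1}\ell^2((G/H)^n)$. Thus, as $M$-bimodules,
\begin{equation}\label{eq:fock}
L^2(\tilde M)\ominus L^2(M)\ \subset\ \bigoplus_{n\ge1}\cH_H^{\otimes_M n}.
\end{equation}
Splitting $(G/H)^n$ into orbits shows that the right side is a direct sum of bimodules $\cH_K$, where each $K$ is an intersection of conjugates of $H$.

\section{Spectral Gap for Quasi-Regular Deformations}

This section contains the whole proof of Theorem \ref{A}. We first transfer Connes' inequality to other bimodules.

\begin{lemma}\label{lem:gap}
Let $M=P\bar\otimes Q$, where $P$ is a separable II$_1$ factor without property Gamma, and take $a_i$ and $C$ from {\rm(F2)}. If the $M$-bimodule $\cK\prec L^2(M)$ has no nonzero $P$-central vector, then
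\[
\|\xi\|^2\le4C\sum_i\|[a_i,\xi]\|^2\qquad\text{for all }\xi\in\cK.
\]
\end{lemma}

\begin{proof}
Let $u\in\U(P)$. By (F2), the inequality
\[
\|u\xi u^*-\xi\|^2\le4C\sum_i\|[a_i,\xi]\|^2
\]
holds on $L^2(P)$. It holds on $L^2(M)$, which is a multiple of $L^2(P)$ as a $P$-bimodule. Both sides are fixed linear combinations of terms $\langle x\xi y,\xi\rangle$, so it also holds on $\cK$. Now apply (F1) to the conjugation action of $\U(P)$ on $\cK$, whose only invariant vector is $0$.
\end{proof}

Next we rule out central vectors. Recall that $P\subset M$ is \emph{regular} if the unitaries normalizing $P$ generate $M$. Tensor factors are regular.

\begin{proposition}\label{prop:central}
Let $G$ be a countable ICC group, let $K\le G$ be weakly malnormal, and let $P\subset M=L(G)$ be a diffuse regular von Neumann subalgebra. Then $\cH_K$ has no nonzero $P$-central vector.
\end{proposition}

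\begin{proof}
For a subgroup $L\le G$, call a subset of $\ell^2(G)$ \emph{$L$-tight} if for every $\varepsilon>0$ there is a finite union of left cosets of $L$ outside which all its elements have $\ell^2$-norm at most $\varepsilon$. Tightness is preserved by sums, by uniform limits, by left multiplication by $\mathbb C[G]$, and by $e_K$. We will also use the following remark.
\begin{enumerate}
\item[$(*)$] If $A_i$ is a finite union of left cosets of $L_i$ for $i=1,\dots,r$, and $\bigcap_iL_i$ is finite, then $\bigcap_iA_i$ is finite.
\end{enumerate}

\smallskip
\textbf{Step 1: the projections $z_L$.} Consider the closed subspace
\[
\cT_L=\{\xi\in\ell^2(G):\U(P)\xi\text{ is $L$-tight}\}.
\]
Let $v\in\U(M)$ normalize $P$. By Kaplansky's theorem there are contractions $v_n\in\mathbb C[G]$ with $\|v-v_n\|_2\to0$. For $\xi\in\cT_L$, $u\in\U(P)$ and $x\in M$,
\[
\|(v-v_n)u\xi\|_2\le\|v-v_n\|_2\|x\|+2\|\xi-x\|_2.
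\]
So $v_nu\xi\to vu\xi$ uniformly in $u$, and $\U(P)v\xi=v\,\U(P)\xi$ is $L$-tight. By regularity, $\cT_L$ is a left $M$-module. Hence $\cT_L=\ell^2(G)z_L$ for a projection $z_L\in M$. Since $\cT_{gLg^{-1}}=\cT_Lu_g^*$, we have $z_{gLg^{-1}}=u_gz_Lu_g^*$.

\smallskip
\textbf{Step 2: a central vector commutes with every $z_L$.} Suppose that $T\in\cH_K$ is nonzero and $P$-central. A suitable spectral projection of $|T|$ is a nonzero projection $p\in P'\cap\langle M,e_K\rangle$ with $\Tr(p)<\infty$. By \eqref{eq:HS}, $p$ is a limit of linear combinations of the operators $u_ge_Ku_h$, uniformly on $(M)_1$. Consequently:
\begin{enumerate}[(a)]
\item the set $p((M)_1)$ is $K$-tight;
\item for every $L$, $p$ maps $L$-tight subsets of $(M)_1$ to $L$-tight sets.
\end{enumerate}
For $x\in M$ we have $\U(P)p(x)=p(\U(P)x)$. Thus (a) gives $p(M)\subset\cT_K$, so that $z:=z_K\ne0$. Likewise (b) gives $p(Mz_L)\subset\cT_L$. So the self-adjoint operator $p$ preserves $\cT_L$, which means that it commutes with right multiplication by $z_L$. Taking $L=gKg^{-1}$, we obtain
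\begin{equation}\label{eq:commute}
p(x)\,u_gzu_g^*=p(x\,u_gzu_g^*)\in p((M)_1)\qquad(x\in(M)_1,\ g\in G).
\end{equation}

\smallskip
\textbf{Step 3: $z=1$.} Suppose that $z(w)\ne0$ for some $w\ne e$. By (F3) there is a sequence $(g_n)$ with $g_nsg_n^{-1}\to\infty$ for all $s\ne e$. Then $u_{g_n}yu_{g_n}^*\to\tau(y)1$ weakly for all $y\in M$. Put $w_n=g_nwg_n^{-1}$. Choose $x\in(M)_1$ and $h\in G$ such that $\xi=p(x)$ satisfies $\xi(h)\ne0$. We have
\[
\big(\xi\,u_{g_n}zu_{g_n}^*\big)(hw_n)=\big(\xi\,u_{g_n}(zu_w^*)u_{g_n}^*\big)(h)\longrightarrow z(w)\,\xi(h)\ne0.
\]
By \eqref{eq:commute} and (a), the vectors $\xi\,u_{g_n}zu_{g_n}^*$ form a $K$-tight set. So the elements $hw_n$, and hence the elements $w_n$, lie in finitely many left cosets of $K$.

For any $k\in G$, the same argument applies to the sequence $(k^{-1}g_n)$. It shows that the $w_n$ lie in finitely many left cosets of $kKk^{-1}$. By weak malnormality and $(*)$, the $w_n$ lie in a finite set. This contradicts $w_n\to\infty$. So the nonzero projection $z$ is a scalar, that is, $z=1$.

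\smallskip
It follows that $z_L=1$ for every conjugate $L$ of $K$, so $\U(P)$ is $L$-tight for all these $L$. By $(*)$ again, $\U(P)$ is $\{e\}$-tight. This is impossible, because the diffuse algebra $P$ contains unitaries tending weakly to $0$.
\end{proof}

\begin{theorem}[Theorem \ref{A}]\label{thm:prime}
Let $G$ be a countable ICC group such that $M=L(G)$ does not have property Gamma. Let $H\le G$ be weakly malnormal, with $\cH_H\prec L^2(M)$. If $M$ is not prime, then every cocycle $c:G\to\ell^2(G/H)$ is bounded.
\end{theorem}

\begin{proof}
Write $M=P\bar\otimes Q$ with $P$ and $Q$ II$_1$ factors. Neither has property Gamma, since their central sequences are central in $M$. Taking real and imaginary parts, we may assume that $c$ is real. Let $\alpha_t$ be the deformation of Section \ref{sec:gauss}, and put
\[
\cK=L^2(\tilde M)\ominus L^2(M),\qquad \delta_t(x)=\alpha_t(x)-E_M(\alpha_t(x))\in\cK\quad(x\in M).
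\]
By \eqref{eq:fock}, $\cK\prec L^2(M)$. An intersection of conjugates of $H$ is weakly malnormal, so \eqref{eq:fock} and Proposition \ref{prop:central} also show that $\cK$ has no nonzero $P$-central vector. Thus Lemma \ref{lem:gap} applies to $\cK$.

For $v\in\U(Q)$, the unitary $\alpha_t(v)$ commutes with $\alpha_t(a_i)$. Hence $\|[a_i,\delta_t(v)]\|_2\le\|[a_i,\alpha_t(v)]\|_2\le2\|a_i-\alpha_t(a_i)\|_2$, and
\[
\|\delta_t(v)\|_2^2\le16C\sum_i\|a_i-\alpha_t(a_i)\|_2^2.
\]
The right side is independent of $v$ and tends to $0$ with $t$. The same holds with $P$ and $Q$ exchanged. So we can fix $t>0$ such that $\|\delta_t(\cdot)\|_2\le1/8$ on $\U(P)\cup\U(Q)$. For $u\in\U(P)$ and $v\in\U(Q)$, the element $\alpha_t(uv)$ is then within $1/4$ of $E_M(\alpha_t(u))E_M(\alpha_t(v))\in M$. Therefore $\|\delta_t(\cdot)\|_2\le1/4$ on the group $\mathcal G=\U(P)\U(Q)$.

In $L^2\langle\tilde M,e_M\rangle$ we have, for every $w\in\U(M)$,
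\[
\|\alpha_t(w)e_M\alpha_t(w)^*-e_M\|_{2,\Tr}^2=2-2\|E_M(\alpha_t(w))\|_2^2=2\|\delta_t(w)\|_2^2.
\]
By (F1), some $\alpha_t(\mathcal G)$-central vector lies within $\sqrt2/4$ of $e_M$. It is $\alpha_t(M)$-central, because $\mathcal G$ generates $M$. The triangle inequality and the same identity now give $\|\delta_t(w)\|_2\le1/2$ for all $w\in\U(M)$. For $w=u_g$, by \eqref{eq:gauss}, this says that $\exp(-t^2\|c(g)\|^2)\ge3/4$. Hence $c$ is bounded.
\end{proof}

\section{\texorpdfstring{The Higman-Thompson Groups $T_d$ and $V_d$}{The Higman-Thompson Groups}}

A \emph{standard interval} of depth $k\ge1$ is an interval $[j/d^k,(j+1)/d^k)\subset[0,1)$. Say that a bijection $g$ of $[0,1)$ \emph{breaks} a standard interval $I$ unless $g|_I$ is an increasing affine map onto a standard interval. The group $V_d$ consists of the bijections for which $[0,1)$ has a finite partition into unbroken standard intervals. The subgroups $T_d$ and $F_d$ consist of the elements preserving the cyclic order and the linear order, respectively.

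Throughout this section $G$ is $T_d$ or $V_d$, $J=[0,1/d)$, and $H\le G$ is the pointwise stabilizer of $J$. Any standard interval can be mapped affinely onto any other by an element of $T_d$. Indeed, each complement is a union of a positive multiple of $d-1$ standard intervals. Subdividing one of these adds $d-1$ to the count, so we can equalize the counts and match the pieces in cyclic order.

\subsection{The Cocycle}

Identify $gH\in G/H$ with the map $g|_J$. Let $B\subset G/H$ be the set of increasing affine maps from $J$ onto standard intervals.

\begin{lemma}\label{lem:cocycle}
The set $D(g)=gB\mathbin{\triangle}B$ is finite for all $g\in G$, and $|D(g)|\to\infty$ as $g\to\infty$. Hence $c(g)=1_{gB}-1_B$ is an unbounded cocycle into $\ell^2(G/H)$.
\end{lemma}

\begin{proof}
Let $b(g)$ be the number of standard intervals broken by $g$. Standard subintervals of an unbroken interval are unbroken, so $b(g)$ is finite. For $\varphi\in B$, we have $g\varphi\notin B$ exactly when $g$ breaks $\varphi(J)$. Thus $|D(g)|=b(g)+b(g^{-1})$.

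If $b(g)\le n$, then no interval of depth $n+1$ is broken, since the $n$ larger standard intervals containing it would be broken too. So $g$ is determined by an ordered partition of $[0,1)$ into $d^{n+1}$ standard intervals. There are finitely many of these.
\end{proof}

\subsection{Primeness}

\begin{lemma}\label{lem:H}
The group $G$ is ICC, $H$ is weakly malnormal, and $L(H)$ is weakly bicentralized in $M=L(G)$.
\end{lemma}

\begin{proof}
The pointwise stabilizers of the $d$ intervals of depth $1$ are conjugates of $H$, and their intersection is trivial.

For a standard interval $I$, let $F(I)\le G$ be the copy of $F_d$ supported in $I$. If $g$ moves a point $x$, then $gI\cap I=\emptyset$ for all small standard intervals $I\ni x$. A nontrivial element of $F(I)$ then cannot commute with $g$, so $g$ has infinitely many $F(I)$-conjugates. This shows that $G$ is ICC, and that every $g\notin H$ has infinitely many $F(J)$-conjugates.

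The group $F(J)$ centralizes $H$. By (F3) there are $k_n\in F(J)$ with $k_ngk_n^{-1}\to\infty$ for all $g\notin H$. Hence $u_{k_n}xu_{k_n}^*\to E_{L(H)}(x)$ weakly for all $x\in M$. For $x,y\in M$ we get
\[
\langle xu_{k_n}^*y,u_{k_n}^*\rangle\longrightarrow\tau(E_{L(H)}(x)y)=\langle xe_Hy,e_H\rangle.
\]
Since $e_H$ is cyclic, $\cH_H\prec L^2(M)$. (This is an instance of \cite[Lemma 3.4]{BMO20}.)
\end{proof}

\begin{lemma}\label{lem:full}
The factor $L(G)$ does not have property Gamma.
\end{lemma}

\begin{proof}
Otherwise, by Effros' theorem \cite{Ef75}, there is a conjugation-invariant mean $m$ on $G\setminus\{e\}$. It vanishes on finite sets, as $G$ is ICC. Let $\mu_g$ be the uniform probability measure on $D(g)$, which is nonempty for all but finitely many $g$. The sets $D(hgh^{-1})$ and $hD(g)$ differ in at most $2|D(h)|$ points. By Lemma \ref{lem:cocycle}, $\|\mu_{hgh^{-1}}-h\mu_g\|_1\to0$ as $g\to\infty$, for each $h$. Therefore
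\[
\nu(E)=\int\mu_g\big(\{\varphi\in G/H:\varphi(0)\in E\}\big)\,dm(g)
\]
is a $G$-invariant finitely additive probability measure on $[0,1)$. It gives all standard intervals the same mass. But $[0,1)$ can be partitioned into $d$ standard intervals and also into $d^2$ of them, a contradiction.
\end{proof}

These three lemmas verify all the hypotheses of Theorem \ref{A}.

\begin{corollary}[Theorem \ref{B}]\label{cor:thompson}
The factors $L(T_d)$ and $L(V_d)$ are prime for every $d\ge2$. \qed
\end{corollary}

\section{Stable Actions of Thompson-Like Groups}

\subsection{Cloning Systems}

We recall what we need from \cite{WZ18,SZ21,BZ23}. A $d$-ary cloning system has groups $G_n$, homomorphisms $\rho_n:G_n\to S_n$, and maps $\kappa_k:G_n\to G_{n+d-1}$ for $1\le k\le n$. The $\kappa_k$ are written on the right and composed from left to right. One of the axioms is
\begin{equation}\label{eq:C2}
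\kappa_\ell\kappa_k=\kappa_k\kappa_{\ell+d-1}\qquad(k<\ell).
\end{equation}
The group $\Gamma=\mathscr T_d(G_*)$ consists of classes $[T,g,U]$, where $T$ and $U$ are $d$-ary trees with $n$ leaves and $g\in G_n$. The product is $[T,g,U][U,h,W]=[T,gh,W]$. A class is unchanged by \emph{expansion at $k$}, which replaces $g$ by $(g)\kappa_k$ and adds carets to leaf $k$ of $U$ and leaf $\rho_n(g)(k)$ of $T$. The classes $[T,1,U]$ form a copy of $F_d$.

The system is \emph{slightly pure} if $\rho_n(g)$ always fixes $n$. It is \emph{uniform} if $\kappa_k\kappa_\ell=\kappa_k\kappa_k$ for $k\le\ell\le k+d-1$. It is \emph{fully compatible} if $\rho_{n+d-1}((g)\kappa_k)$ is obtained from $\rho_n(g)$ by replacing the arrow $k\mapsto\rho_n(g)(k)$ by $d$ parallel arrows. We assume all three conditions.

Let $r(T)$ be the depth of the last leaf of $T$. By slight purity, $\theta([T,g,U])=r(T)-r(U)$ is a well-defined homomorphism of $\Gamma$ onto $\mathbb Z$. For $f\in F_d$, let $f^{(m)}\in F_d$ be the affinely rescaled copy of $f$ supported in $[1-d^{-m},1)$. The next lemma is a variant of \cite[Lemma 5.3]{BZ23}.

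\begin{lemma}\label{lem:shift}
If $\gamma=[T,g,U]$, $f\in F_d$ and $m\ge r(U)$, then $\gamma f^{(m)}\gamma^{-1}=f^{(m+\theta(\gamma))}$.
\end{lemma}

\begin{proof}
Let $g\in G_n$. We claim that $\kappa_n^{j-1}\kappa_\ell=\kappa_n^j$ whenever $n\le\ell\le n+(j-1)(d-1)$, where exponents denote iteration. This is trivial for $j=1$. For $j\ge2$ and $\ell\le n+d-1$ it is uniformity. For larger $\ell$, \eqref{eq:C2} and induction give $\kappa_n^{j-1}\kappa_\ell=\kappa_n^{j-2}\kappa_{\ell-d+1}\kappa_n=\kappa_n^j$.

Write $T_R$ for $T$ with a tree $R$ attached to its last leaf. By slight purity and full compatibility, repeated expansions at indices $\ge n$ add carets at the same positions of both trees. By the claim, $\gamma=[T_R,(g)\kappa_n^j,U_R]$ for every tree $R$ with $j$ carets. So for $f=[R,1,R']$,
\[
\gamma f^{(r(U))}\gamma^{-1}=\gamma\,[U_R,1,U_{R'}]\,\gamma^{-1}=[T_R,1,T_{R'}]=f^{(r(T))}.
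\]
Apply this with $f^{(m-r(U))}$ in place of $f$.
\end{proof}

\subsection{The Action}

We use the criterion of Jones and Schmidt \cite[Theorem 3.4]{JS87}. A free ergodic p.m.p.\ action $\Gamma\curvearrowright(X,\mu)$ has stable orbit equivalence relation if there are elements $S_k$ of its full group and measurable sets $A_k$ such that:
\begin{enumerate}[(i)]
\item $\mu(S_kE\mathbin{\triangle}E)\to0$ for every measurable set $E$;
\item $\mu(\{S_k\gamma\ne\gamma S_k\})\to0$ and $\mu(\gamma A_k\mathbin{\triangle}A_k)\to0$ for every $\gamma\in\Gamma$;
\item $\mu(S_kA_k\mathbin{\triangle}A_k)\not\to0$.
\end{enumerate}
Here \emph{stable} means isomorphic to its product with the ergodic hyperfinite p.m.p.\ relation. This implies that the crossed product is McDuff.

\begin{theorem}[Theorem \ref{C}]\label{thm:stable}
If the groups $G_n$ are countable, then $\Gamma$ has a free ergodic p.m.p.\ action with stable orbit equivalence relation.
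\end{theorem}

\begin{proof}
Choose noncommuting $a,b\in F_d$ supported in $[0,1/d)$. Put $a_m=a^{(m)}$, $b_m=b^{(m)}$ and $F^{(m)}=\{f^{(m)}:f\in F_d\}$. For each $m\ge1$ there is $[T,1,U]\in F_d$ with $r(U)=1$ and $r(T)=m$. It conjugates $F^{(1)}$ to $F^{(m)}$ and $b_1$ to $b_m$. Consider the $\Gamma$-set
\[
\Omega=\Gamma/F^{(1)}\ \sqcup\ \{\gamma b_1\gamma^{-1}:\gamma\in\Gamma\}.
\]
Since $\bigcap_mF^{(m)}$ is trivial, the first orbit is faithful, and hence infinite. The second is infinite because the $b_m$ are distinct. Each point of $\Omega$ is fixed by $a_m$ for large $m$. Indeed, $\gamma^{-1}a_m\gamma=a_{m-\theta(\gamma)}$ eventually lies in $F^{(1)}$ and has support disjoint from that of $b_1$.

Let $X=[0,1]^\Omega\times\mathbb Z_2$, where $\mathbb Z_2$ denotes the $2$-adic integers, with the product of Lebesgue and Haar measures. Let $\gamma(x,y)=(\gamma x,y+\theta(\gamma))$. The shift on $[0,1]^\Omega$ is free because $\Omega$ is faithful, and weakly mixing because the orbits in $\Omega$ are infinite. The action on $\mathbb Z_2$ is ergodic. So $\Gamma\curvearrowright X$ is free and ergodic.

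Let $n_k(y)$ be the integer in $[2^k,2^{k+1})$ congruent to $y$ modulo $2^k$, and set
\[
S_k(x,y)=a_{n_k(y)}(x,y),\qquad A_k=\{(x,y):x(b_{n_k(y)})<1/2\}.
\]
As $\theta(a_m)=0$, the map $S_k$ preserves $y$ and belongs to the full group. A set depending only on $y$ and finitely many coordinates of $x$ is $S_k$-invariant for large $k$, which gives (i). For fixed $\gamma$, we have $n_k(y+\theta(\gamma))=n_k(y)+\theta(\gamma)$ outside a set of measure at most $|\theta(\gamma)|2^{-k}$. Also $\gamma a_m\gamma^{-1}=a_{m+\theta(\gamma)}$ and $\gamma b_m\gamma^{-1}=b_{m+\theta(\gamma)}$ for large $m$, by Lemma \ref{lem:shift}. This gives (ii). Finally, $a_mb_ma_m^{-1}\ne b_m$, so the corresponding coordinates of $x$ are independent and $\mu(S_kA_k\mathbin{\triangle}A_k)=1/2$. This is (iii).
\end{proof}

\end{document}
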